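\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\bQ}{\mathrm Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\hu}{\hat u}
\newcommand{\htau}{\hat\tau}

\begin{document}

\title[Pinning with stationary disorder]{The random pinning model with stationary disorder: sharpening and universal smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

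\begin{abstract}
Quenched disorder is expected either to preserve the order of a continuous phase transition or to increase it. We examine this principle for the pinning model with loop exponent $\ga\in(0,1)$, whose homogeneous critical exponent is $1/\ga$, over the class of all stationary ergodic environments. The principle is false. For every $\ga<1/2$, where the Harris criterion predicts irrelevance, we construct a bounded, mixing and uncorrelated environment whose quenched exponent, which we compute, is smaller than $1/\ga$ at all small disorder strengths. On the other hand, we prove a smoothing inequality that needs no independence at all: the exponent is always at least $2/(1+\ga)$. It is at least $1/\ga$, at every disorder strength, if the environment is i.i.d., is a renewal set with finite mean, or mixes faster than any polynomial. Finally, the smallest exponent compatible with the mixing rate $n^{-m}$ is $\min\{1/\ga,1+m\}$, up to absolute multiplicative constants.
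\end{abstract}
\maketitle

\section{Introduction}

This paper is about the following question: how sharp can the localization transition of the pinning model be, when the only assumption on the disorder is that it is stationary? We refer to \cite{Gi07} for background on the model. We write $\bbN=\{1,2,\ldots\}$ and $x\wedge y=\min\{x,y\}$.

\subsection{General set-up}

Let $\tau=(\tau_i)_{i\ge0}$ be a recurrent renewal process with $\tau_0=0$ and law $\bP$, also seen as a subset of $\bbZ$. Unless stated otherwise, we assume that
\begin{equation}\label{eq:K}
K(n):=\bP(\tau_1=n)>0\quad(n\in\bbN),\qquad K(n)\sim c_K\,n^{-(1+\ga)},\qquad \ga\in(0,1).
\end{equation}
An \emph{environment} is a stationary ergodic real sequence $\go=(\go_x)_{x\in\bbZ}$ with law $\bbP$ and $\bbE|\go_0|<\infty$. Given $\gb\ge0$ and $h\in\mathbb R$, set $V_x=e^{\gb\go_x+h}$, $Z_{x,x}=1$ and
\begin{equation}
Z_{x,y}=\sum_{j\ge1}\ \sum_{x=t_0<\dots<t_j=y}\ \prod_{i=1}^jK(t_i-t_{i-1})V_{t_i},\qquad x<y.
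\end{equation}
The polymer measure $\bP_n$ gives to each set of contacts $\{t_0,\dots,t_j\}$ its share of $Z_{0,n}$. By the subadditive ergodic theorem, the quenched free energy
\begin{equation}
F(\gb,h)=\lim_{n\to\infty}\frac1n\log Z_{0,n}\ge0
\end{equation}
exists $\bbP$-a.s.\ and in $L^1(\bbP)$. It is convex, non-decreasing and $1$-Lipschitz in $h$. The critical point and, when the latter is finite, the critical exponent are
\begin{equation}
h_c(\gb)=\inf\{h\colon F(\gb,h)>0\},\qquad
\nu(\gb)=\liminf_{\gd\searrow0}\frac{\log F(\gb,h_c(\gb)+\gd)}{\log\gd}\in[1,\infty].
\end{equation}
The homogeneous model has $\nu(0)=1/\ga$ \cite[Theorem 2.1]{Gi07}. We say that disorder \emph{sharpens} the transition if $\nu(\gb)<\nu(0)$. For $\ga\ge1$ one has $\nu(0)=1$, so the question only arises for $\ga<1$.

\subsubsection{The Harris criterion}
According to Harris \cite{H74}, weak i.i.d.\ disorder leaves the exponent unchanged if $\nu(0)>2$, that is $\ga<1/2$. If $\nu(0)<2$, it should push the exponent to a value at least $2$, see also \cite{CCFS}. For pinning, the first statement was proved in \cite{A08,T08}. The second is the smoothing inequality $\nu(\gb)\ge2$ of Giacomin and Toninelli \cite{GT06}, extended in \cite{CdH13}. Weinrib and Halperin \cite{WH83} predict that the same holds for summable correlations, and that the threshold $2$ moves up for non-summable ones. In none of these scenarios does the exponent decrease.

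\subsubsection{Correlated disorder: state of the art}
The bound $\nu\ge2$ holds for a class of Gaussian environments with summable correlations \cite{B13}; see \cite{GLZ,SWW} for recent work on the Gaussian case. Cheliotis, Chino and Poisat \cite{CCP} take for $\go$ the indicator of a renewal set with loop exponent $\hat\ga$. They obtain $\nu\ge2\wedge\hat\ga$ for $\hat\ga>1$, and irrelevance of weak disorder for $\hat\ga>2$ and $\ga<1/2$. These smoothing inequalities are proved by tilting or shifting the law of $\go$, so each relies on the structure of that law.

The Weinrib--Halperin prediction is known to fail when long attractive stretches are frequent. Berger and Lacoin \cite{BL12} give a block environment with $\nu=\vartheta/\ga$, for any $\vartheta>1$. Berger \cite{B14} shows that, in the regime he calls infinite disorder, the transition is always smoother than the homogeneous one. So the known failures also go in the direction of smoothing.

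\subsection{Scope of the paper}

Our starting point is a result on the \emph{annealed} model. By \cite[Proposition 2.6]{CCP}, when $\hat\ga<1$ the annealed transition can be sharper than the homogeneous one, $\ga$ being replaced by $\ga+1-\hat\ga$. The quenched free energy does not see this, because the renewal set then has density zero. We show that the effect does occur in a quenched model with a stationary environment. We then ask how far it can go, and which assumptions exclude it.

\subsection{Summary of our results}

For every environment, $\nu\ge2/(1+\ga)$ (Theorem \ref{thm:univ}). If the past and the future of the environment decouple well enough, then $\nu\ge1/\ga$ (Theorem \ref{thm:mix}). In general $\nu<1/\ga$ is possible, even for weak uncorrelated disorder and any $\ga<1/2$ (Theorem \ref{thm:weak}). With strong disorder, the exponent can be kept bounded as $\ga\to0$, and a transition of infinite order can be turned into one of finite order (Theorem \ref{thm:strong}). To our knowledge, these are the first pinning models in which a quenched stationary potential lowers the critical exponent, and Theorem \ref{thm:univ} is the first smoothing inequality valid for all environments.

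\subsection{Outline}

Section 2 contains the statements and a discussion. The smoothing inequalities are proved in Section 3 and the sharpening results in Section 4. Two renewal estimates are deferred to the appendix.

\section{Results}

\subsection{Smoothing inequalities}

\begin{theorem}\label{thm:univ}
There is a constant $C$, depending only on $K$, such that for every environment and every $\gb\ge0$ the function $h\mapsto F(\gb,h)^{(1+\ga)/2}$ is $C$-Lipschitz. In particular, if $h_c(\gb)>-\infty$ then
\begin{equation}
F(\gb,h_c(\gb)+\gd)\le(C\gd)^{2/(1+\ga)},\qquad\gd\ge0.
\end{equation}
\end{theorem}

Hence no environment produces a first order transition when $\ga<1$. For the wetting of the simple random walk, where $\ga=1/2$, the exponent is at least $4/3$ for every stationary substrate.

The strong mixing coefficients of $\go$ are
\begin{equation}
\mix(r)=\sup\big\{|\bbP(A\cap B)-\bbP(A)\bbP(B)|\colon A\in\sigma(\go_x,x\le0),\ B\in\sigma(\go_x,x\ge r)\big\}.
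\end{equation}

\begin{theorem}\label{thm:mix}
Let $\gb>0$ and $h_c(\gb)>-\infty$. In each of the following cases there is $C<\infty$ such that the stated bound holds for all $\gd\in[0,1]$.
\begin{itemize}
\item[(i)] If there is $C_0$ such that $\bbP(A\cap B)\le C_0\bbP(A)\bbP(B)$ for all $A\in\sigma(\go_x,x\le0)$ and $B\in\sigma(\go_x,x\ge1)$, then $F(\gb,h_c(\gb)+\gd)\le C\gd^{1/\ga}$.
\item[(ii)] If $\go_x=\ind_{\{x\in\htau\}}$ for a stationary renewal set $\htau$ with finite mean $\hat\mu$, then $F(\gb,h_c(\gb)+\gd)\le C\gd^{1/\ga}$.
\item[(iii)] If $\mix(r)=O(r^{-m})$ for some $m>0$, then $F(\gb,h_c(\gb)+\gd)\le C\gd^{1/(\ga+8/m)}$.
\end{itemize}
In particular, $\nu(\gb)\ge1/\ga$ whenever $\mix(r)$ decays faster than every power of $r$.
\end{theorem}

Case (i) contains i.i.d.\ sequences and functions of irreducible finite Markov chains. Case (ii) contains the model of \cite{CCP} for all $\hat\ga>1$, and it improves \cite[Theorem 2.8]{CCP} whenever $1/\ga>2\wedge\hat\ga$. The disorder need not be weak.

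\subsection{Sharpening by quenched disorder}

\begin{theorem}\label{thm:weak}
Let $\ga\in(0,1/2)$. There exist $\gep_0,\gb_0>0$ with the following property. For every $\gep\in(0,\gep_0]$ and $\gamma>1$ there is an environment with values in $\{0,\pm1,\pm2\}$ such that:
\begin{itemize}
\item[(i)] given $(|\go_x|)_{x\in\bbZ}$, the signs of the non-zero $\go_x$ are independent and fair, so that $\bbE(\go_x)=0$ and $\bbE(\go_x\go_y)=0$ for $x\ne y$;
\item[(ii)] $\mix(r)=O(r^{-m})$ for every $m<\gamma-1$;
\item[(iii)] for every $\gb\in(0,\gb_0]$ there are $c,C>0$ such that, for small $\gd>0$,
\begin{equation}\label{eq:weak}
c\,\gd^{\nu}|\log\gd|^{1-\nu}\le F(\gb,h_c(\gb)+\gd)\le C\gd^{\nu},\qquad \nu=\frac{\gamma}{\ga+\gep}.
\end{equation}
\end{itemize}
\end{theorem}

The transition is sharpened as soon as $\gamma<1+\gep/\ga$. The environment does not depend on $\gb$. As $\gamma$ varies, every exponent in $(1/(\ga+\gep_0),\infty)$ is obtained, and always with the covariance of a white noise.

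In the next theorem we allow slowly varying corrections and the value $\ga=0$.

\begin{theorem}\label{thm:strong}
Replace \eqref{eq:K} by the assumption that $K$ is positive and regularly varying with index $-(1+\ga)$, where $\ga\in[0,1/6]$. For every $m>0$ there exist $\gb>0$ and a $\{0,1\}$-valued environment with $\mix(r)=O(r^{-m})$ such that $h_c(\gb)=-1$ and, for small $\gd>0$,
\begin{equation}
F(\gb,h_c(\gb)+\gd)\ge\gd^{6(1+m)}.
\end{equation}
\end{theorem}

Under \eqref{eq:K}, let $\nu_*(m)$ be the infimum of $\nu(\gb)$ over all environments with $\mix(r)=O(r^{-m})$ and all $\gb\ge0$ with $h_c(\gb)>-\infty$.

\begin{corollary}\label{cor}
For all $\ga\in(0,1)$ and $m>0$,
\begin{equation}
\frac1{10}\min\Big\{\frac1\ga,\,1+m\Big\}\le\nu_*(m)\le\min\Big\{\frac1\ga,\,6(1+m)\Big\}.
\end{equation}
\end{corollary}

\subsection{Discussion}

\noindent{\bf 1.} The proofs of Theorems \ref{thm:univ} and \ref{thm:mix} use \eqref{eq:K} only through the lower bound $K(n)\ge cn^{-1-\ga}$. They therefore apply to the case $\ga=0$, with any positive number in place of $\ga$. An example is the simple random walk on $\bbZ^2$, whose homogeneous transition has infinite order. The order stays infinite in every environment that mixes faster than any polynomial, while the infimum of $\nu$ over all environments lies in $[2,6]$.

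\smallskip
\noindent{\bf 2.} The smoothing inequalities are differential inequalities, $\partial_hF\le CF^{(1-\ga)/2}$ in general and $\partial_hF\le CF^{1-\ga}$ under decoupling. They are obtained by modifying the path and not the environment: a polymer with many contacts has many shortcuts, and their total probability is bounded. In spirit they resemble the mean-field bound of Aizenman and Newman \cite{AN84} for percolation.

\smallskip
\noindent{\bf 3.} Our examples contain rare patches on which the attractive sites form a fractal set. At its own critical point, such a patch of length $\ell$ carries many more than $\ell^\ga$ contacts. The use of rare regions with polynomial frequency comes from \cite{BL12}, and the localization strategy in Lemma \ref{lem:low} is that of \cite{GT06,BL12}. The annealed analysis of a single patch follows \cite{CCP}; pinning on a renewal set with infinite mean is also studied in \cite{AB18}. The recursion in Section \ref{sec:strong} is close to that of the hierarchical model of \cite{DHV}. Numerical work \cite{SSGD} indicates that a rough wall can make wetting discontinuous. The disorder there is in the shape of the wall, and Theorem \ref{thm:univ} shows that a random potential on a flat wall cannot do this.

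\smallskip
\noindent{\bf 4.} Two questions remain open. We do not determine the exact value of the smallest possible exponent, and we do not claim that $2/(1+\ga)$ is attained. We also do not know for which $\ga\in[1/2,1)$ sharpening is possible.

\section{Proof of the smoothing inequalities}

\subsection{Preliminaries}

Fix $\gb$, and fix $h$ such that $f:=F(\gb,h)>0$ and $\rho:=\partial_hF(\gb,h)\in(0,1]$ exists. Since $F(\gb,\cdot)$ is Lipschitz, a bound $\rho\le Cf^{1-\kappa}$ for all such $h$ in an interval implies that $F^\kappa$ is $\kappa C$-Lipschitz on that interval. So we only have to bound $\rho$ in terms of $f$.

Let $\pi_x=\bP_n(x\in\tau)$. By convexity, $n^{-1}\sum_{x=1}^n\pi_x\to\rho$ a.s.\ and in $L^1(\bbP)$. Under $\bP_n$ the contacts form a Markov chain with kernel
\begin{equation}\label{eq:p}
p(x,y)=K(y-x)V_y\,\frac{Z_{y,n}}{Z_{x,n}},\qquad 0\le x<y\le n.
\end{equation}
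We call $(x,y)$ an \emph{excursion} if $x$ and $y$ are consecutive contacts. This has probability
\begin{equation}\label{eq:exc}
\pi_x\,p(x,y)=Z_{0,x}K(y-x)V_yZ_{y,n}/Z_{0,n}.
\end{equation}
Let $D_n=\log(n+1)+\max_{1\le x\le n}|\log V_x|$. Since $\go_0$ is integrable, $D_n=o(n)$ a.s.\ and in $L^1(\bbP)$. Forcing a single long excursion gives, for $0\le x\le n$,
\begin{equation}\label{eq:osc}
-CD_n\le\log Z_{x,n}\le\log Z_{0,n}+CD_n,\qquad \log Z_{0,x}\le\log Z_{0,n}+CD_n.
\end{equation}
Finally, the relative entropy of $\bP_n$ with respect to $\bP$ is non-negative, which reads
\begin{equation}\label{eq:energy}
\sum_{x=1}^n\pi_x\log V_x\ge\log Z_{0,n}\ge-CD_n.
\end{equation}

\subsection{Arbitrary environments}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
We show that $\rho\le Cf^{(1-\ga)/2}$. If $\rho<f$ this follows from $\rho\le1$, so assume that $N:=\rho/f\ge1$. Fix a typical $\go$.

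Let $S=\sum_{x=1}^n\pi_x$. Tile $[0,S)$ by consecutive intervals of lengths $\pi_1,\dots,\pi_n$, and set $X(s)=x$ on the $x$-th one. Let
\[
\mathcal D=\{(s,t)\in[0,S)^2\colon1<t-s<N+1\},\qquad|\mathcal D|=(N\rho+o(1))n.
\]
Since $\pi_x\le1$, we have $X(s)<X(t)$ on $\mathcal D$. The set where $(X(s),X(t))=(x,y)$ has area $\pi_x\pi_y\le\pi_x$. The lengths of the excursions add up to $n$, so
\begin{equation}\label{eq:flux}
n=\sum_{x<y}\pi_xp(x,y)(y-x)\ge c\iint_{\mathcal D}(X(t)-X(s))^{-\ga}\,V_{X(t)}\frac{Z_{X(t),n}}{Z_{X(s),n}}\,ds\,dt .
\end{equation}
We apply Jensen's inequality to the uniform law on $\mathcal D$, whose mean is denoted by $\langle\cdot\rangle$. For any bounded function $g$ on $[0,S)$ and $0<r<S$,
\[
\Big|\int_0^{S-r}(g(s+r)-g(s))\,ds\Big|=\Big|\int_{S-r}^Sg-\int_0^rg\Big|\le r(\sup g-\inf g).
\]
Integrating over $r\in(1,N+1)$ and using $(N+2)/(2\rho)\le3/(2f)$, we get
\[
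|\langle g(t)-g(s)\rangle|\le\Big(\frac3{2f}+o(1)\Big)\frac{\sup g-\inf g}n.
\]
With $g=X$ this gives $\langle X(t)-X(s)\rangle\le3/(2f)+o(1)$. With $g=\log Z_{X(\cdot),n}$ and \eqref{eq:osc}, it gives $\langle\log(Z_{X(t),n}/Z_{X(s),n})\rangle\ge-3/2-o(1)$. Moreover, \eqref{eq:energy} yields $\int_r^S\log V_{X(t)}\,dt\ge-(C+r)D_n$, so that $\langle\log V_{X(t)}\rangle\ge-o(1)$. Letting $n\to\infty$ in \eqref{eq:flux},
\[
1\ge c\,N\rho\,\Big(\frac3{2f}\Big)^{-\ga}e^{-3/2}=c'\rho^2f^{\ga-1},
\]
where $c'>0$ depends only on $K$.
\end{proof}

\subsection{Decoupling of past and future}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
We may assume that $h\le h_c(\gb)+1$, so that $f\le1$.

\smallskip
\noindent{\bf Step 1. A factorized bound on excursions.} Set
\[
\Psi_x=\sum_{x'=0}^xe^{-2f(x-x')}Z_{0,x'},\qquad\Phi_y=\sum_{y'=y}^ne^{-2f(y'-y)}V_{y'}Z_{y',n},
\]
and $A_x=Z_{0,x}/\Psi_x$, $B_y=V_yZ_{y,n}/\Phi_y$. Both ratios lie in $(0,1]$. The point is that $A_x$ depends only on $(\go_t)_{t\le x}$, and $B_y$ only on $(\go_t)_{t\ge y}$.

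Let $0<y-x\le1/f$. For $x'\le x$ and $y'\ge y$, put $j=(x-x')+(y'-y)$. Then $y'-x'\le(1+fj)/f$, hence $K(y'-x')\ge cf^{1+\ga}e^{-2fj}$. A path has at most one excursion $(x',y')$ of this kind. Therefore $Z_{0,n}\ge cf^{1+\ga}\Psi_x\Phi_y$, and \eqref{eq:exc} gives
\begin{equation}\label{eq:fact}
\pi_xp(x,y)\le Cf^{-1-\ga}K(y-x)A_xB_y,\qquad0<y-x\le1/f.
\end{equation}
The excursions not covered by \eqref{eq:fact} are longer than $1/f$, so there are at most $fn$ of them.

\smallskip
\noindent{\bf Step 2. The two factors are of order $f$ on average.} For $x\ge1$,
\[
A_x\le-\log(1-A_x)=2f+\log(\Psi_x/\Psi_{x-1}).
\]
Summing and using \eqref{eq:osc}, we get $\sum_{x=0}^nA_x\le2fn+\log Z_{0,n}+CD_n$. The same argument, run backwards, gives the same bound for $\sum_{y=1}^nB_y$. Write $\bar A(x)=\bbE A_x$ and $\bbE B_y=\bar B(n-y)$, which by stationarity depends only on $n-y$. Both $\sum_{x\le N}\bar A(x)$ and $\sum_{j<N}\bar B(j)$ are at most $(3f+o(1))N$. Consequently,
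\begin{equation}\label{eq:ces}
\sum_{n\le N}\ \sum_{0\le x<y\le n}K(y-x)\bar A(x)\bar B(n-y)\le(9f^2+o(1))N^2.
\end{equation}

\smallskip
\noindent{\bf Step 3. Proof of (i) and (ii).} In case (i), $\bbE(A_xB_y)\le C_0\bar A(x)\bar B(n-y)$. The mean number of excursions is $(\rho+o(1))n$. Summing over $n\le N$ and using \eqref{eq:fact} and \eqref{eq:ces}, we obtain $\rho\le f+Cf^{1-\ga}\le C'f^{1-\ga}$.

In case (ii), $A_x$ and $B_y$ are independent given $\{x\in\htau\}$, an event of probability $1/\hat\mu$. Thus $\bbE(\go_xA_xB_y)\le\hat\mu\bar A(x)\bar B(n-y)$, and the same computation gives
\[
\liminf_{n\to\infty}\frac1n\bbE\sum_{x=1}^n\go_x\pi_x\le Cf^{1-\ga}.
\]
By Jensen's inequality $F(\gb,h)\ge F(0,h+\gb/\hat\mu)$, so $h_c(\gb)\le-\gb/\hat\mu$. For $h\le-\gb/(2\hat\mu)$, \eqref{eq:energy} gives $\sum_x\pi_x\le2\hat\mu\sum_x\go_x\pi_x+o(n)$, whence $\rho\le Cf^{1-\ga}$. This proves (ii) for $\gd\le\gb/(2\hat\mu)$, and the other values of $\gd$ only affect the constant.

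\smallskip
\noindent{\bf Step 4. Proof of (iii).} Let $r=\lceil f^{-2/m}\rceil$. Call an excursion \emph{long} if its length exceeds $r$, and let $M_n$ be the mean number of long excursions under $\bbE\bE_n$. For $y-x>r$,
\[
\bbE(A_xB_y)\le\bar A(x)\bar B(n-y)+\mix(r)\le\bar A(x)\bar B(n-y)+Cf^2.
\]
As in Step 3, we deduce that
\begin{equation}\label{eq:qup}
q:=\liminf_{n\to\infty}\frac{M_n}{\rho n}\le\frac{Cf^{1-\ga}}\rho.
\end{equation}
We now bound $q$ from below. Let $k=r+1$, and let $0=\tau_0<\dots<\tau_{\mathcal N}=n$ be the contacts. By the Markov property, and since $\tau_{i+k}-\tau_i>r$,
\[
M_n=\bbE\bE_n\sum_{i<\mathcal N}\ \sum_{y>\tau_i+r}p(\tau_i,y)\ge\bbE\bE_n\sum_{i=0}^{\mathcal N-k}p(\tau_i,\tau_{i+k}).
\]
The last sum has $(\rho+o(1))n$ terms on average. We apply Jensen's inequality jointly in $(\go,\tau,i)$ and treat the three factors of \eqref{eq:p} in turn.

By \eqref{eq:energy}, $\bbE\bE_n\sum_i\log V_{\tau_{i+k}}\ge-o(n)$. The sum $\sum_i\log(Z_{\tau_{i+k},n}/Z_{\tau_i,n})$ telescopes into $k$ differences, so by \eqref{eq:osc} its mean is at least $-kfn-o(n)$. Finally, $\log(\tau_{i+k}-\tau_i)$ is at most $\log(kr)$ plus the sum of the logarithms of the lengths of the long excursions between $\tau_i$ and $\tau_{i+k}$. Each excursion is counted at most $k$ times, and $\log t\le\log(1/f)+ft$. Hence
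\[
\bbE\bE_n\sum_i\log(\tau_{i+k}-\tau_i)\le(\rho+o(1))n\log(kr)+kM_n\log(1/f)+kfn.
\]
Passing to the limit along a subsequence which realizes $q$, we find
\[
\log q\ge-C-(1+\ga)\log(kr)-2kq\log(1/f)-3kf/\rho.
\]
Suppose that $\rho\ge kf$. Then either $kq\log(1/f)\ge1$ or $q\ge cr^{-2-2\ga}$. In both cases $q\ge cr^{-2-2\ga}/\log(e/f)$. Comparing with \eqref{eq:qup}, we conclude that
\[
\rho\le kf+Cr^{2+2\ga}\log(e/f)f^{1-\ga}\le C'f^{1-\ga-8/m}.\qedhere
\]
\end{proof}

\section{Proof of the sharpening results}

For a finite set $A=\{x_1<\dots<x_j\}$ and a function $g$ on $\bbN$, write $g[A]=\prod_{i=2}^jg(x_i-x_{i-1})$. For $h<0$, let $u_h(n)=\sum_{j\ge0}e^{hj}\bP(\tau_j=n)\le1$. If the site weights have the form $V_t=e^h(1+w_t)$, then expanding the product over the contacts gives
\begin{equation}\label{eq:expand}
Z_{x,y}=\sum_{A\subset(x,y]}u_h[\{x\}\cup A\cup\{y\}]\prod_{t\in A}w_t.
\end{equation}

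\subsection{Patch environments}

In this subsection we only use that $K(n)\ge cn^{-2}$. Take a random length $\ell\in\bbN$ and a function $\lambda\colon\bbN\to\bbN$. A \emph{word} consists of a buffer of $\lambda(\ell)$ zeros, a \emph{patch} of $\ell$ bounded random letters, a second buffer of $\lambda(\ell)$ zeros, and one more zero with probability $1/2$. The last convention makes the length of a word aperiodic. We assume that this length has a finite mean $\mu$. The environment is the stationary concatenation of i.i.d.\ words.

If the length of a word has a finite moment of order $1+m$, then $\mix(r)=O(r^{-m})$. Indeed, the stationary delay then has a finite moment of order $m$. So does the coupling time of two independent stationary copies of the renewal process of word boundaries \cite[Section II.4]{Lin}, and the tail of this time bounds $\mix(r)$.

Since $F$ is an almost sure limit, we may compute it assuming that a word starts at site $1$. The total weight of a patch is
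\begin{equation}
\Theta=\sum_{\emptyset\ne A\subset\text{patch}}K[A]\prod_{x\in A}V_x.
\end{equation}

\begin{lemma}\label{lem:low}
If $\bbP(\Theta\ge t)\ge p>0$, then $F(\gb,h)\ge\frac p\mu\big(\log t-2\log(\mu/p)-C\big)$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
We may assume that the bracket is positive and, by monotonicity, that $p=\bbP(\Theta\ge t)$. Let $n_j$ be the right end of the $j$-th word with $\Theta\ge t$, and $n_0=n_{-1}=0$. The increments of $(n_j)_{j\ge0}$ are i.i.d.\ with mean $\mu/p$. Restrict $Z_{0,n_j}$ to the paths that visit each of these $j$ patches and no other site of $(0,n_j)$. This gives
\[
Z_{0,n_j}\ge c\,e^hn_j^{-2}\prod_{i=1}^j\big(c\,t\,(n_i-n_{i-2})^{-2}\big).
\]
We conclude by the law of large numbers and $\bbE\log(n_i-n_{i-2})\le\log(2\mu/p)$.
\end{proof}

For the upper bound, let $h<0$ and let $\bar u\ge u_h$ be non-increasing and summable on $\bbN$. Set
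\begin{equation}
g(\ell)=\sum_{n>\lambda(\ell)}\bar u(n),\qquad
T(\ell)=\sum_{\emptyset\ne A\subset\text{patch}}u_h[A]\;\bbE\Big(\prod_{x\in A}(e^{\gb\go_x}-1)\,\Big|\,\ell\Big).
\end{equation}

\begin{lemma}\label{lem:up}
If all the terms in $T(\ell)$ are non-negative, then
\[
F(\gb,h)\le\frac1\mu\,\bbE\log_+\frac{2T(\ell)g(\ell)}{\lambda(\ell)}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the $\sigma$-field generated by the lengths of all the words and patches. Denote by $T_i,g_i,\lambda_i$ the values of $T,g,\lambda$ for the $i$-th word, and by $n_j$ the right end of the $j$-th word. Let $d_{i,i'}$ be the distance between the patches $i<i'$. Given $\mathcal L$ the patches are independent, so \eqref{eq:expand} gives
\[
\bbE(Z_{0,n_j}\mid\mathcal L)\le1+\sum_{k\ge1}\ \sum_{i_1<\dots<i_k\le j}T_{i_1}\bar u(d_{i_1,i_2})T_{i_2}\cdots\bar u(d_{i_{k-1},i_k})T_{i_k}.
\]
The left buffers of the words $i'>i$ are disjoint, and their sites are at distances in $(\lambda_i,d_{i,i'})$ from patch $i$. As $\bar u$ is non-increasing,
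\begin{equation}\label{eq:schur}
\sum_{i'>i}\bar u(d_{i,i'})\lambda_{i'}\le g_i.
\end{equation}
Put $\Delta_i=\max\{1,2T_ig_i/\lambda_i\}$, so that $T_i\le\Delta_i\lambda_i/(2g_i)$. Insert the factor $g_{i_k}/\min_{i\le j}g_i\ge1$, and sum successively over $i_k,\dots,i_2$ with \eqref{eq:schur}. We obtain
\[
\bbE(Z_{0,n_j}\mid\mathcal L)\le1+\frac{n_j}{\min_{i\le j}g_i}\prod_{i\le j}\Delta_i.
\]
Here $g_i\ge e^hK(\lambda_i+1)\ge ce^hn_j^{-2}$. By Markov's inequality and the Borel--Cantelli lemma, $Z_{0,n_j}\le j^2\,\bbE(Z_{0,n_j}\mid\mathcal L)$ for all large $j$. The law of large numbers finishes the proof.
\end{proof}

\subsection{Weak disorder. Proof of Theorem \ref{thm:weak}}

Step 0 defines the environment and Step 1 identifies the critical point. The upper bound in \eqref{eq:weak} is proved in Step 2. Step 3 reduces the lower bound to two estimates on a pair of replicas, which are proved in Steps 4 and 5.

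Let $\theta=1/4-\ga/2$, $a=\ga+\gep$ and $\gep\le\min\{\ga/4,\theta/2\}$. Then
\begin{equation}\label{eq:theta}
2a+\theta\le1-2\theta.
\end{equation}
The constants $c,C$, and those implicit in $\asymp$, depend only on $K$. In particular they do not depend on $\gep$ or $\gb$. Constants $c_\gb,C_\gb$ may depend on all the parameters, but not on $\gd$ or $\ell$.

\smallskip
\noindent{\bf Step 0. The environment.} The sequence $\hu(n)=(1+n)^{-\gep}$ is log-convex and bounded, and $\hu(0)=1$. By Kaluza's theorem \cite{Kal}, there is a renewal set $\htau$ started at $0$ that contains $n$ with probability $\hu(n)$. In the notation of \cite{CCP}, it corresponds to $\hat\ga=1-\gep$.

Take $\bbP(\ell=n)$ proportional to $n^{-1-\gamma}$, and $\lambda(\ell)=M\ell$, where the integer $M=M(K)$ is chosen in Step 2. Label the sites of a patch $1,\dots,\ell$. Using a fresh copy of $\htau$ for each patch, set $|\go_x|=1+\ind_{\{x\in\htau\}}$, and attach independent fair signs. Items (i) and (ii) of the theorem hold.

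For $\gb\le1$, let $b=\log\cosh\gb$ and $z=\cosh(2\gb)/\cosh\gb-1$. Both are of order $\gb^2$. Write $h=k-b$. Inside a patch,
\begin{equation}\label{eq:V}
V_x=e^k(1+z\ind_{\{x\in\htau\}})\zeta_x,\qquad\zeta_x=\frac{e^{\gb\go_x}}{\cosh(\gb\go_x)}.
\end{equation}
Given $\htau$, the $\zeta_x$ are independent, with mean $1$ and variance at most $\vartheta:=\tanh^2(2\gb)$.

\smallskip
\noindent{\bf Step 1. The annealed critical point of a patch.} For $k\in[-1,0)$, let $\varphi(k)=\sum_{n\ge1}u_k(n)\hu(n)$. This function is smooth and increasing, and $\varphi(k)\asymp|k|^{-(\ga-\gep)/\ga}$ by Lemma \ref{lem:hom}. For small $\gb$ there is thus a unique $k_0\in(-1,0)$ with $z\varphi(k_0)=1$. We will see that $h_c(\gb)=k_0-b$. Set
\[
\xi=|k_0|^{-1/\ga},\qquad W(n)=1+(n/\xi)^a,\qquad J(n)=z\,u_{k_0}(n)\hu(n)\quad(n\ge1).
\]
Then $z\asymp\xi^{\gep-\ga}$, so that $\xi\to\infty$ as $\gb\to0$, and $J$ is a probability on $\bbN$. Let $\bar J(n)=\sum_{j>n}J(j)$, and let $v$ be the renewal mass function of $J$. We claim that
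\begin{equation}\label{eq:J}
J(n)\le\frac C{nW(n)},\qquad\bar J(n)\asymp\frac1{W(n)},\qquad\sum_{j=0}^nv(j)\le CW(n),\qquad v(n)\le\frac{CW(n)}{1+n}.
\end{equation}
The first two estimates follow from Lemma \ref{lem:hom}; for $n\le\xi$, the second one just says that $\bar J(\lceil\xi\rceil)\ge c$. The third follows from $\sum_{j\le n}v(j)\bar J(n-j)=1$, and the fourth from Lemma \ref{lem:local}.

\smallskip
\noindent{\bf Step 2. Upper bound.} Let $k=k_0+\gd$ with $0<\gd\le|k_0|/2$. We use Lemma \ref{lem:up}. Averaging over the signs turns $e^{\gb\go_x}-1$ into $\cosh(\gb\go_x)-1\in[0,Cb]$, so the positivity assumption holds. Since $h\le-b$, Lemma \ref{lem:hom} allows us to take $\bar u(n)=C(n\wedge b^{-1/\ga})^{2\ga}n^{-1-\ga}$. Therefore
\begin{equation}\label{eq:g}
g(\ell)\le C\min\{b^{-1},\,b^{-2}\ell^{-\ga}\}.
\end{equation}
Fix the two extreme points of $A$ in $T(\ell)$ and resum the others with \eqref{eq:expand}. This gives
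\[
T(\ell)\le Cb\ell+Cb^2\sum_{1\le x<y\le\ell}\bbE Z_{x,y},
\]
where $Z_{x,y}$ is computed inside a patch of length $\ell$. Let $v_k$ be the renewal mass function of the kernel $J_k=zu_k\hu$, whose total mass exceeds $1$. Expanding \eqref{eq:V} in powers of $z$,
\[
\bbE Z_{x,y}=u_k(y-x)+\sum_{x<i\le j\le y}u_k(i-x)\,z\hu(i)\,v_k(j-i)\,u_k(y-j).
\]
By Lemma \ref{lem:hom}, it follows that
\begin{equation}\label{eq:sumZ}
\sum_{1\le x<y\le\ell}\bbE Z_{x,y}\le C\ell^{1+\ga}+C(\ell\wedge\xi)^{2\ga}\xi^{\gep-\ga}\ell^{1-\gep}\sum_{n\le\ell}v_k(n).
\end{equation}
For $L\ge1$, by \eqref{eq:J},
\[
1-\sum_{n\ge1}J_k(n)e^{-n/L}\ge\frac c{W(L)}-z(\varphi(k)-\varphi(k_0))\ge\frac c{W(L)}-C_\gb\gd.
\]
For small $\gd$, this is at least $c/(2W(L))$ whenever $L\le L_\gd:=c_\gb\gd^{-1/a}$. For such $L$ we get $\sum_nv_k(n)e^{-n/L}\le CW(L)$. Taking $L=\ell\wedge L_\gd$ yields $\sum_{n\le\ell}v_k(n)\le CW(\ell)e^{\ell/L_\gd}$.

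Distinguishing $\ell\le\xi$ from $\ell>\xi$, we see that \eqref{eq:sumZ} is at most $C\ell^{1+\ga}e^{\ell/L_\gd}$. Together with \eqref{eq:g}, this gives $T(\ell)g(\ell)\le C_1\ell e^{\ell/L_\gd}$, where $C_1$ depends only on $K$. Choose $M\ge2eC_1$. Then Lemma \ref{lem:up} gives
\begin{equation}\label{eq:upper}
F(\gb,k_0-b+\gd)\le\bbE(\ell/L_\gd-1)_+\le C_\gb\gd^{\gamma/a}.
\end{equation}

\smallskip
\noindent{\bf Step 3. Lower bound.} Consider a patch of large length $\ell$. Under $\bQ_x$, sample a renewal process with kernel $J$ started at $x$, and call its points \emph{marks}. The marks are contacts. Between two consecutive marks $y<y'$, independently insert further contacts, the set $A$ of all contacts in $[y,y']$ having probability $e^{k_0(|A|-1)}K[A]/u_{k_0}(y'-y)$. We also write $\bQ_x$ for the expectation.

Let $I$ be the set of marks that precede the first jump of the marks longer than $\ell$. Let $\tau$ be the set of contacts in $[x,\max I]$. For $x\in[\ell/4,\ell/2]$ and $c_0>0$, define
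\[
G=\{I\subset[1,\ell],\ |I|\ge c_0\ell^a\}.
\]
Let $i_0=\lceil c_0\ell^a\rceil$. The first $2i_0$ jumps add up to more than $\ell/2$ with probability at most $2i_0\sum_nJ(n)(2n/\ell\wedge1)\le C_\gb c_0$. We fix $c_0$, depending on $\gb$, so that this is at most $1/2$. Summing over the index of the first long jump, we get $\bQ_x(G)\ge i_0\bar J(\ell)/2\ge c_\gb$.

A pair $(I,\tau)$ compatible with $G$ has $\bQ_x$-probability $\bar J(\ell)z^{|I|-1}\hu[I]e^{k_0(|\tau|-1)}K[\tau]$. Write $\hat U(I)=\bbP(I\subset\htau)=\hu(\min I)\hu[I]$. Insert \eqref{eq:V} in $\Theta$, expand in powers of $z$, and keep only these pairs. Since $\hu(x)/\bar J(\ell)\ge c_\gb$ and $|\tau|\ge|I|$, we obtain, at $k=k_0+\gd$,
\begin{equation}\label{eq:Y}
\Theta\ge c_\gb e^{c_0\gd\ell^a}Y,\qquad Y:=\frac1\ell\sum_{\ell/4\le x\le\ell/2}\bQ_x\Big(\ind_G\frac{\ind_{\{I\subset\htau\}}}{\hat U(I)}\prod_{y\in\tau}\zeta_y\Big).
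\end{equation}
We have $\bbE Y\ge c_\gb$ and, with primes denoting a second replica,
\[
\bbE Y^2\le\frac1{\ell^2}\sum_{x,x'}\bQ_x\otimes\bQ_{x'}\Big(\ind_{G\cap G'}R\,(1+\vartheta)^{|\tau\cap\tau'|}\Big),\qquad R=\frac{\hat U(I\cup I')}{\hat U(I)\hat U(I')}.
\]
We prove below that, if $\gep_0$ and $\gb_0$ are small enough,
\begin{align}
\bQ_x\otimes\bQ_{x'}(\ind_{G\cap G'}R^2)&\le2\Big(\frac{1+\ell}{1+|x-x'|}\Big)^\theta,\label{eq:R}\\
\bQ_x\otimes\bQ_{x'}\big((1+\vartheta)^{2|\tau\cap\tau'|}\big)&\le2.\label{eq:overlap}
\end{align}
By the Cauchy--Schwarz inequality, these imply $\bbE Y^2\le C$. By the Paley--Zygmund inequality, $Y\ge c_\gb$ with probability at least $c_\gb$.

Now let $L=(A|\log\gd|/\gd)^{1/a}$, and use the patches with $\ell\in[L,2L]$. By \eqref{eq:Y}, Lemma \ref{lem:low} applies with $p=c_\gb L^{-\gamma}$ and $\log t=c_0A|\log\gd|-C_\gb$. If the constant $A$ is large enough, then for small $\gd$,
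\[
F(\gb,k_0-b+\gd)\ge c_\gb L^{-\gamma}|\log\gd|\ge c'_\gb\gd^{\gamma/a}|\log\gd|^{1-\gamma/a}.
\]
With \eqref{eq:upper}, this shows that $h_c(\gb)=k_0-b$ and proves \eqref{eq:weak}.

\smallskip
\noindent{\bf Step 4. Proof of \eqref{eq:R}.} Assume that $x\le x'$. We let the two infinite sequences of marks overtake each other in turn. Set $X_0=x$ and $X_1=x'$. At stage $i\ge1$, run the sequence which sits at $X_{i-1}$ until it is strictly beyond $X_i$. Call $X_{i+1}$ the point where it lands, and $X_i-s_i$ the point from which it made this last jump. With $d_i=X_{i+1}-X_i$, this jump has length $s_i+d_i$, and
\begin{equation}\label{eq:sd}
0\le s_{i+1}\le d_i.
\end{equation}
Given the first $i$ stages, the law of $(s_j,d_j)_{j>i}$ depends only on $d_i$. We write $\bE_d$ for the expectation when $d_0=d$.

List the points of $I$ and $I'$ in increasing order. A common point is listed twice, first for the sequence that arrived there last; this is harmless as $\hu(0)=1$. Then $\hat U(I\cup I')$ is $\hu(x)$ times the product of $\hu$ over the successive differences in the list. In $R$, the factors cancel except where the list passes from one replica to the other. The $i$-th passage contributes $\hu(s_i)/\hu(s_i+d_i)$, apart from the last one, which contributes $\hu(s_i)$. On $G\cap G'$, we have $s_i+d_i>\ell$ at the last passage and $s_i+d_i\le\ell$ before it. There is also a factor $1/\hu(x')\le1/\hu(\ell)$. Thus, on $G\cap G'$,
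\[
R^2\le\prod_{i\ge1}(1+g_i),\qquad g_i=\Big[\Big(\frac{1+(s_i+d_i)\wedge\ell}{1+s_i}\Big)^{2\gep}-1\Big]_+.
\]
Let $\psi(n)=(1+n)^{-\theta}$. We claim that
\begin{equation}\label{eq:key}
\bE_d\sum_{i\ge1}\psi(s_i)\le C_2\psi(d),\qquad d\ge0,
\end{equation}
where $C_2$ depends only on $K$.

Let us first deduce \eqref{eq:R}. Put $\Lambda=(1+\ell)^\theta$. For $y\ge1$ we have $y^{2\gep}-1\le(2\gep/\theta)y^\theta$. Hence $g_i\le(2\gep/\theta)\Lambda\psi(s_i)$ and $g_i\psi(d_i)\le(2\gep/\theta)(\psi(s_i)+\psi(d_i))$. By \eqref{eq:sd} and \eqref{eq:key},
\[
\bE_d\sum_{i\ge1}g_i\,(1+\Lambda\psi(d_i))\le\frac{6\gep C_2}\theta\Lambda\psi(d)\le\Lambda\psi(d),
\]
provided that $\gep_0\le\theta/(6C_2)$. The functions $E_n(d)=\bE_d\prod_{i\le n}(1+g_i)$ satisfy
\[
E_n(d)=1+\sum_{i=1}^n\bE_d\big(g_iE_{n-i}(d_i)\big).
\]
By induction $E_n\le1+\Lambda\psi$ for all $n$, which gives \eqref{eq:R}.

It remains to prove \eqref{eq:key}. Start the two sequences at $0$ and $d$, and let $H=\psi/W$. For $0\le s\le n$ we have $W(n)/W(s)\le C((1+n)/(1+s))^a$. So, by \eqref{eq:theta},
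\begin{equation}\label{eq:sums}
\sum_{s=0}^nH(s)\le C(1+n)H(n),\qquad\sum_{s=0}^n\frac{H(s)}{W(s)}\le C(1+n)\frac{H(n)}{W(n)}.
\end{equation}
The first term in \eqref{eq:key} equals $\sum_{s\le d}v(d-s)\bar J(s)\psi(s)$. Splitting the sum at $d/2$ and using \eqref{eq:J} and \eqref{eq:sums}, we bound it by $C\psi(d)$.

For $i\ge2$, the point $y=X_i-s_i$ is at least $d$. It is a mark of one sequence, followed by a jump longer than $s_i$. The point $y+s_i$ is a mark of the other sequence, reached by a jump of length at least $s_i\vee1$. Different stages give different pairs (sequence, $y$). For $s\le n$, a sequence started at $0$ reaches $n$ by a jump of length at least $s\vee1$ with probability
\[
q(n,s)=\sum_{j\ge s\vee1}J(j)v(n-j)\le\frac{CW(n)}{(1+n)W(s)},
\]
as one sees from \eqref{eq:J} by splitting the sum at $n/2$. For $t\ge0$, we split the next sum at $s=t$ and use \eqref{eq:sums}:
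\[
\sum_{s\ge0}\bar J(s)\psi(s)q(t+s,s)\le\frac{CW(t)}{1+t}\sum_{s\le t}\frac{H(s)}{W(s)}+C\sum_{s>t}\frac{H(s)}s\le CH(t).
\]
Apply this with $t$ equal to the distance from $y$ to the starting point of the other sequence. By independence of the two sequences,
\[
\bE_d\sum_{i\ge2}\psi(s_i)\le C\sum_{y\ge d}\big(v(y-d)H(y)+v(y)H(y-d)\big).
\]
The range $y\le2d+1$ contributes at most $CW(d)H(d)=C\psi(d)$, by \eqref{eq:J} and \eqref{eq:sums}. For $y>2d+1$ the summand is at most $C\psi(y)/y$, which also adds up to at most $C\psi(d)$. This proves \eqref{eq:key}.

\smallskip
\noindent{\bf Step 5. Proof of \eqref{eq:overlap}.} We may replace $\tau$ and $\tau'$ by the full, infinite, sets of contacts. Write $u=u_{k_0}$ and
\[
\chi(t)=z\sum_{n\ge1}u(n)\hu(t+n),\qquad t\ge0.
\]
This function is non-increasing and $\chi(0)=1$. Since $\hu(t+n)\ge\hu(t)\hu(n)$, we also have $\chi(t)\ge\hu(t)$.

Under $\bQ_x$, the probability that the path begins with given contacts $A$ and given marks $I\subset A$ is $e^{k_0(|A|-1)}K[A]\,z^{|I|-1}\hu[I]\,\chi(\max A-\max I)$. Condition on the path up to a contact $y$, at distance $t\ge0$ from the last mark. Decomposing on the first and last marks in $(y,y+n]$, if there are any, we bound the probability that $y+n$ is a contact by
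\[
\frac1{\chi(t)}\Big(u(n)\chi(t+n)+\sum_{j=1}^nz\,u(j)\hu(t+j)\,(v*u)(n-j)\Big)\le\Gamma(n):=u(n)+z\,(u*v*u)(n).
\]
By Lemma \ref{lem:hom}, $\|u\|_1\le C\xi^\ga$ and, as $\ga<1/2$, $\|u\|_2\le C$. By \eqref{eq:J}, $\|v\ind_{[0,\xi]}\|_1\le C$ and $\|v\ind_{(\xi,\infty)}\|_2\le C\xi^{-1/2}$. Young's inequality gives
\[
\|\Gamma\|_2\le C+Cz\big(\xi^\ga+\xi^{2\ga-1/2}\big)\le C\xi^\gep.
\]
Let $\vartheta'=(1+\vartheta)^2-1\le Cz$. Then $\vartheta'\|\Gamma\|_2^2\le C\xi^{3\gep-\ga}\le C\xi^{-\ga/4}$, which is at most $1/2$ if $\gb_0$ is small. The left-hand side of \eqref{eq:overlap} is therefore at most
\[
\sum_A(\vartheta')^{|A|}\,\bQ_x(A\subset\tau)\,\bQ_{x'}(A\subset\tau')\le\sum_{j\ge0}\big(\vartheta'\|\Gamma\|_2^2\big)^j\le2,
\]
where the sum over the first point of $A$ is handled by the Cauchy--Schwarz inequality. The proof of Theorem \ref{thm:weak} is complete.\qed

\subsection{Strong disorder}\label{sec:strong}

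\begin{proof}[Proof of Theorem \ref{thm:strong}]
Write $u=u_{-1}$. This is the mass function of a transient renewal, so $u(n)/K(n)$ converges to a positive constant \cite[Theorem A.4]{Gi07}.

\smallskip
\noindent{\bf Step 1. A critical Cantor set.} Let $\mathcal C_0=\{0\}$ and $\mathcal C_{j+1}=\mathcal C_j\cup(\mathcal C_j+15\cdot16^j)$, so that $\mathcal C_j\subset[0,16^j)$. With $z=e^\gb-1$, define
\[
T_j=\sum_{\emptyset\ne A\subset\mathcal C_j}z^{|A|}u[A],\qquad N_j=\frac1{T_j}\sum_{\emptyset\ne A\subset\mathcal C_j}|A|\,z^{|A|}u[A].
\]
The distances between the two halves of $\mathcal C_{j+1}$ lie in $[14\cdot16^j,16^{j+1}]$. Let $\kappa_j^+$ and $\kappa_j^-$ be the maximum and the minimum of $u$ on this interval. Then
\begin{equation}\label{eq:rec}
2T_j+\kappa_j^-T_j^2\le T_{j+1}\le2T_j+\kappa_j^+T_j^2,\qquad N_{j+1}T_{j+1}\ge2N_jT_j+2\kappa_j^-N_jT_j^2.
\end{equation}
By regular variation, $\kappa_j^-/\kappa_j^+\to(7/8)^{1+\ga}$ and $\kappa_j^+/\kappa_{j+1}^+\to16^{1+\ga}$. Since $\ga\le1/6$, there is $j_0$ such that, for $j\ge j_0$, the first ratio is at least $0.85$ and the second lies in $[15.9,26]$. Hence $x_j=\kappa_j^+T_j$ satisfies
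\[
x_j\,\frac{2+0.85\,x_j}{26}\le x_{j+1}\le x_j\,\frac{2+x_j}{15.9},\qquad j\ge j_0.
\]
So each of the conditions $x_j<13$ and $x_j>30$ persists once it holds for some $j\ge j_0$. The two corresponding sets of values of $z\in(0,\infty)$ are open and disjoint. They are non-empty, since they contain small and large $z$ respectively. By connectedness, some $z$ belongs to neither, and we fix $\gb$ accordingly. Then $13\le x_j\le30$ for all $j\ge j_0$, and \eqref{eq:rec} gives
\[
\frac{N_{j+1}}{N_j}\ge\frac{2+1.7\,x_j}{2+x_j}\ge\frac{24.1}{15}>1.6.
\]
We have obtained, for all $j\ge0$,
\begin{equation}\label{eq:cantor}
c\le T_j\le C/K(16^j),\qquad N_j\ge c\,(1.6)^j.
\end{equation}

\smallskip
\noindent{\bf Step 2. The environment.} Let $\eta=1/200$ and $\gamma=(1+2\eta)(1+m)$. With probability proportional to $16^{-\gamma j}$, the patch has length $\ell=16^j$ and is the indicator of $\mathcal C_j$. Take $\lambda(\ell)=\lceil M\ell^{1+\eta}\rceil$. The length of a word has a finite moment of order $1+m$, so $\mix(r)=O(r^{-m})$.

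At $h=-1$ we apply Lemma \ref{lem:up} with $\bar u(n)=\sup_{n'\ge n}u(n')\le CK(n)$. By regular variation, $T(\ell)\le C\ell^{1+\ga+\eta/2}$ and $g(\ell)\le C\lambda(\ell)^{-\ga+\eta/4}$. For $M$ large, it follows that $2T(\ell)g(\ell)\le\lambda(\ell)$ for all $\ell$. Thus $F(\gb,-1)=0$.

At $h=-1+\gd<0$, we have $u_h(n)\ge e^\gd u(n)$ for $n\ge1$. Expanding $\Theta$ in powers of $z$ and using Jensen's inequality,
\[
\Theta\ge e^h\sum_{\emptyset\ne A\subset\mathcal C_j}z^{|A|}u_h[A]\ge e^{-1}T_j\,e^{\gd N_j}.
\]
Let $j$ be the smallest integer with $(1.6)^j\ge|\log\gd|^2/\gd$. By \eqref{eq:cantor}, Lemma \ref{lem:low} applies with $\log t\ge c|\log\gd|^2$ and $p=c\,16^{-\gamma j}$, and $\log(1/p)=O(|\log\gd|)$. Since $\log16/\log1.6<5.9$ and $5.9\,\gamma<6(1+m)$, we get $F(\gb,-1+\gd)\ge p\ge\gd^{6(1+m)}$ for small $\gd$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The homogeneous model gives $\nu_*(m)\le1/\ga$, which is less than $6$ if $\ga>1/6$. For $\ga\le1/6$, Theorem \ref{thm:strong} gives $\nu_*(m)\le6(1+m)$. The lower bound follows from $\nu\ge1$ if $m\le9$. If $m>9$, it follows from Theorem \ref{thm:mix}(iii), because $\ga+8/m\le10\max\{\ga,1/(1+m)\}$.
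\end{proof}

\appendix
\section{Estimates on renewals}

For a fixed kernel, bounds of the following kind are classical, see \cite{Don}. We need constants that are uniform in the kernel, so we give proofs.

\begin{lemma}\label{lem:local}
Let $J$ be a sub-probability on $\bbN$ with renewal mass function $v$, and let $U(n)=\sum_{j=0}^nv(j)$. Let $W(n)=1+(n/\xi)^a$ with $\xi\ge1$ and $0<a\le1/2$. If $J(n)\le A/(nW(n))$ and $U(n)\le AW(n)$ for all $n\ge1$, then
\[
v(n)\le C\,\frac{U(n)^2}{nW(n)},\qquad n\ge1,
\]
where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Writing $n$ as the sum of the jumps, we get $nv(n)=\sum_{i+j+i'=n}v(i)\,jJ(j)\,v(i')$. Let $\eta\in(0,1/3]$, and note that $W(n)/W(j)\le(n/j)^{1/2}$ for $1\le j\le n$. The terms with $j\ge\eta n$ contribute at most $A\eta^{-1/2}U(n)^2/W(n)$. In the other terms, $i$ or $i'$ lies in $[n/3,n)$, so their sum is at most
\[
2U(n)\sum_{j<\eta n}\frac A{W(j)}\ \max_{n/3\le i<n}v(i)\le4A^2\eta^{1/2}n\max_{n/3\le i<n}v(i).
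\]
The function $B(n)=U(n)^2/(nW(n))$ satisfies $B(i)\le3^{3/2}B(n)$ for $n/3\le i\le n$. Choose $\eta$ such that $4A^2\eta^{1/2}3^{3/2}\le1/2$. Then $v(n)\le2A\eta^{-1/2}B(n)$, by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:hom}
Assume \eqref{eq:K} with $\ga\le1/2$. Let $k\in[-1,0)$ and $\xi=|k|^{-1/\ga}$. For all $n\ge1$, with constants depending only on $K$,
\[
\sum_{j=0}^nu_k(j)\asymp(n\wedge\xi)^\ga,\qquad u_k(n)\le C\,\frac{(n\wedge\xi)^{2\ga}}{n^{1+\ga}},\qquad\sum_{n<j\le3n}u_k(j)\ge c\,\frac{(n\wedge\xi)^{2\ga}}{n^{\ga}}.
\]
\end{lemma}

\begin{proof}
Call $U(n)$ the first sum. We have
\[
U(n)\le e\sum_{j\ge0}u_k(j)e^{-j/n}=\frac e{1-e^k\,\bE(e^{-\tau_1/n})}\le\frac C{|k|+n^{-\ga}}.
\]
Conversely, $U(n)=\sum_ie^{ki}\bP(\tau_i\le n)$ and $\bP(\tau_i>n)\le i\,\bE(\tau_1/n\wedge1)\le Cin^{-\ga}$. So each index $i\le c(n\wedge\xi)^\ga$ contributes at least a constant to $U(n)$. This proves the first estimate.

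The second is Lemma \ref{lem:local} with $J=e^kK$ and $W(n)=1+n^\ga$. For the third, keep the paths made of a piece of length at most $n/2$, one jump with length in $(n,2n]$, and another piece of length at most $n/2$. This decomposition is unique, and these paths have total weight at least $c\,U(\lfloor n/2\rfloor)^2n^{-\ga}$.
\end{proof}

\end{document}
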